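\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}_2(\bC)}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\HM}{\mathcal{H}(M)}
\newcommand{\p}{\partial}

\begin{document}

\title[Prepotentials for instantons]{A short proof of the prepotential correspondence for instantons on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

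\begin{abstract}
We give a short proof of the local bijection, formulated by Devchand, Pontecorvo and Spiro, between gauge classes of instantons on a (pseudo-)hyperk\"ahler manifold $M$ and classes of holomorphic prepotentials on $M\times\SL$. Both sides are the same quotient of a space of group-valued functions. Such a function is obtained from an instanton by two parallel transports, and from a prepotential by an ordinary differential equation and the inverse function theorem. The construction also yields a normal form, unique up to a constant conjugation. The original formulation has to be amended in two places, and we show by examples that it fails without either amendment.
\end{abstract}

\maketitle

\section{Introduction}

Ward's construction \cite{Wa1} rests on the fact that self-duality of a gauge field on $\bR^4$ is the integrability condition of a linear system depending on a point of $\bC P^1$. Solutions can therefore be exchanged for holomorphic data. The same mechanism operates on a (pseudo-)hyperk\"ahler (hk) manifold $M$ of any dimension. There it applies to the \emph{instantons}, the connections whose curvature has type $(1,1)$ for the whole sphere of complex structures \cite{Wa2,MS}.

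In twistor theory the holomorphic data are transition functions. In another approach they consist of a single Lie algebra valued function, the \emph{prepotential}. This approach goes back to Sparling and Newman (see \cite{Ne,Wo}) and was developed into the harmonic space method by Galperin, Ivanov, Ogievetsky and Sokatchev \cite{GIOS1,GIOS2}. Alekseevsky, Cort\'es and Devchand \cite{ACD} put the method in geometric form and extended it to curved backgrounds.

The main result of Devchand, Pontecorvo and Spiro \cite{DPS} is a local bijection between gauge classes of instantons on $M$ and classes of prepotentials on the \emph{harmonic space} $\HM=M\times\SL$. It has three parts. Every instanton admits an \emph{analytic gauge} on $\HM$; one component $A_{--}$ of the potential in this gauge determines all the others; and $A_{--}$ can be prescribed \cite[Theorems 4.3 and 5.1]{DPS}. Our purpose is to give a simple proof of this bijection.

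Two assertions of \cite{DPS} are false as printed, so we prove them in amended form. First, Theorem 4.3 there provides an analytic gauge on an $\SL$-invariant neighbourhood of a fibre $\Phi=\{x_o\}\times\SL$. Such a gauge need not exist, even for an abelian instanton on a ball in $\bR^4$ (Example \ref{ex2}). We construct one on a neighbourhood of the whole of $\Phi$ which need not be invariant. Second, Theorem 5.1 there associates an instanton on a simply connected $\cV\subset M$ with every prepotential on $\cV\times\SL$. This fails at the points where Ward's condition of triviality on the twistor line is violated (Example \ref{ex1}). We call the other points \emph{regular}, and prove that the instanton exists exactly on the open set of regular points. The uniqueness assertions need no change. The outcome is Theorem \ref{main}:

\smallskip
\noindent\emph{Gauge classes of germs of instantons at $x_o$ correspond bijectively to equivalence classes of germs along $\Phi$ of prepotentials regular at $x_o$. Each class has a normalised representative, unique up to conjugation by a constant, and every normalised prepotential occurs.}
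\smallskip

This holds in every dimension and signature and for every complex matrix group. A reality condition on the normalised prepotential gives the bijection for compact groups. The application to compactness in \cite{DPS} is not considered here.

The proofs in \cite{ACD,DPS} work with connections on $\HM$. In \cite{DPS}, the prepotential is completed to a full potential, the curvature is controlled component by component through the Bianchi identities, and the connection is descended to $M$ by a theorem of Palais. Uniqueness takes a separate argument. We avoid all these steps by working only with the change of gauge, or \emph{bridge}. One identity shows that both sides of the bijection are quotients of the set of bridges, and it gives uniqueness at once. It then remains to construct a bridge from either side.

Several ingredients are known. The passage from a bridge to a potential (Proposition \ref{bridge}) is Ward's Liouville argument in the form used in \cite{GIOS1,ACD}. The brief account for flat space in \cite[\S 4]{DO1} is the closest to ours, but it takes the existence of bridges for granted. Our parallel transport is modelled on Calabi's normalisation of K\"ahler potentials \cite{Ca} and on the use of null cones in \cite{Ne}. The splitting in \S\ref{exist} is Birkhoff factorisation near the identity (see \cite{MW}), whose proof we include. In flat space our normalisation and reality condition reduce to the normal gauge and the conjugation of the harmonic space literature \cite{GIOS1,GIOS2,DO2}. Our contribution is to combine these ideas into a short complete proof on an arbitrary hk manifold, and to settle the domains on which the theorem holds.

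Notation is fixed in \S 2, and \S 3 collects what we need about harmonic space. In \S 4 we pass from instantons to prepotentials and normalise the latter. The converse construction, the bijection and the two examples are in \S 5.

\section{Preliminaries}

\subsection{Hyperk\"ahler manifolds}
Let $M$ be an hk manifold of dimension $4n$, with complex structures $J_1,J_2,J_3$. The metric will play no role. As in \cite{DPS}, we use the standard fact that $M$ has a real analytic structure for which the $J_\alpha$ are real analytic \cite{Le}.

Over $\bC$ the $J_\alpha$ generate the algebra of $2\times2$ matrices. Hence $T^\bC M=\bC^2\otimes\mathbf E$, where $\mathbf E$ has rank $2n$ and the $J_\alpha$ act on $\bC^2$ as a fixed basis of $\mathfrak{su}_2$. A local real analytic frame of $\mathbf E$ gives a frame $(e_{ia})$ of $T^\bC M$, with $i=1,2$ and $1\le a\le 2n$. Summing over repeated indices, put
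\[
\cD_u=\operatorname{span}\{u^ie_{ia}:1\le a\le 2n\},\qquad u\in\bC^2\setminus\{0\}.
\]
These are the eigenbundles of the integrable complex structures $c^\alpha J_\alpha$, $c\in S^2$. In particular they are involutive.

\subsection{Potentials, gauges and instantons}
Let $G$ be a complex matrix Lie group with Lie algebra $\fg$. In a local gauge a $G$-connection is $D=d+\cA$, where the potential $\cA$ is a $\fg$-valued $1$-form, extended $\bC$-linearly to $T^\bC M$. A gauge transformation $h$ replaces $\cA$ by
\[
\cA^h=h^{-1}\cA h+h^{-1}dh .
\]
The connection is an \emph{instanton} if its curvature $F$ is invariant under every $c^\alpha J_\alpha$. Since a $2$-form is invariant under a complex structure exactly when it vanishes on both eigenbundles, this means that
\begin{equation}\label{inst}
F(X,Y)=0\qquad\text{for all $u$ and all }X,Y\in\cD_u .
\end{equation}

Following \cite[Theorem 4.3]{DPS}, we work with real analytic potentials and gauge transformations. The next lemma is standard and serves only to show that nothing is lost. It applies to real structure groups as well.

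\begin{lem}
Near any point, a smooth instanton has a gauge in which its potential is real analytic. Gauge transformations between real analytic potentials are real analytic.
\end{lem}

\begin{proof}
Use an analytic chart with its Euclidean metric. After a dilation, $\cA$ is arbitrarily small in $C^{1,1/2}$ on the unit ball. At $(\cA,\chi)=(0,0)$ the $\chi$-derivative of $d^*(\cA^{\exp\chi})$ is the Laplacian, which maps the $C^{2,1/2}$ functions with zero boundary values isomorphically onto $C^{0,1/2}$. The implicit function theorem and elliptic regularity give a smooth gauge with $d^*\cA=0$. In this gauge
\[
L\cA:=(d^*\cA,\ d\cA-J_1^*d\cA,\ d\cA-J_2^*d\cA)=Q(\cA),
\]
where $Q$ is a quadratic polynomial with analytic coefficients. The symbol of $L$ is injective: if $\xi\wedge\eta\ne0$ were invariant under $J_1$ and $J_2$, the real covectors $\xi,\eta$ would span a quaternionic space of real dimension two. So $L^*L\cA=L^*Q(\cA)$ is an analytic elliptic system, and smooth solutions of such systems are real analytic \cite{Mo}. For the second claim, integrate $dh=h\cA^h-\cA h$ along rays.
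\end{proof}

\section{Functions on harmonic space}

\subsection{The harmonic space}
Let $\HM=M\times\SL$, and write $U\in\SL$ in columns as $U=(u_+,u_-)$. We use the vector fields $e_{\pm a}=u^i_\pm e_{ia}$ and
\[
H_0=u_+^i\frac{\p}{\p u_+^i}-u_-^i\frac{\p}{\p u_-^i},\qquad
H_{++}=u_+^i\frac{\p}{\p u_-^i},\qquad
H_{--}=u_-^i\frac{\p}{\p u_+^i}.
\]
They satisfy $[H_0,H_{\pm\pm}]=\pm2H_{\pm\pm}$, $[H_{++},H_{--}]=H_0$ and
\begin{equation}\label{comm}
[H_0,e_{\pm a}]=\pm e_{\pm a},\qquad [H_{\pm\pm},e_{\pm a}]=0,\qquad [H_{\pm\pm},e_{\mp a}]=e_{\pm a}.
\end{equation}
For any potential $\cA$ on $M$, the operators $D_{\pm a}=e_{\pm a}+u_\pm^i\cA(e_{ia})$ also satisfy \eqref{comm}. The distributions spanned by the $e_{\pm a}$ are denoted by $\cD_\pm$.

All functions on $\HM$ are understood to be real analytic, and holomorphic in $U$. We call $f$ \emph{holomorphic} if in addition $e_{-a}f=0$ for all $a$; these are the holomorphic functions for the complex structure of $\HM$ used in \cite{DPS}. We say that $f$ has \emph{charge} $\ell$ if $H_0f=\ell f$.

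On holomorphic functions on $\SL$, the fields $H_{++}-H_{--}$ and $i(H_{++}+H_{--})$ act as real left invariant fields tangent to $\SU$. These preserve the Haar probability measure, so
\begin{equation}\label{parts}
\int_{\SU}H_{--}f=0,\qquad \int_{\SU}|H_{--}f|^2=\int_{\SU}\bar f\,H_{++}H_{--}f .
\end{equation}

\subsection{Complexification and germs along a fibre}
Fix $x_o\in M$ and analytic coordinates $x$ centred at $x_o$. Letting them take complex values gives a local complexification $M^\bC$. Real analytic objects extend holomorphically to $M^\bC$ near $x_o$. The extended $\cD_u$ are still involutive, and \eqref{inst} persists.

Put $\Phi=\{x_o\}\times\SL$. A \emph{germ along $\Phi$} is a function defined on some neighbourhood of $\Phi$, up to restriction. Equivalently, it is a series $\sum_\nu c_\nu(U)x^\nu$, with the $c_\nu$ holomorphic on all of $\SL$, that converges normally near each point of $\Phi$ in $M^\bC\times\SL$. Thus, for each compact $K\subset\SL$, it is defined on $\cV\times K$ for some neighbourhood $\cV$ of $x_o$.

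\begin{lem}\label{liou}
Let $f$ be a function on $\cV\times\SL$, with $\cV\subset M$ open, or a germ along $\Phi$. If $H_{--}f=0$ and $f$ has integer charge $-\ell$, then $f$ is a homogeneous polynomial of degree $\ell$ in $u_-$, with coefficients real analytic in $x$. In particular $f=0$ if $\ell<0$. The same holds with $H_{++}$, $+\ell$, $u_+$ in place of $H_{--}$, $-\ell$, $u_-$.
\end{lem}

\begin{proof}
Fix $x$ or, for a germ, take a Taylor coefficient. The orbits of $H_{--}$ are the fibres of $U\mapsto u_-$, so we obtain a holomorphic function on $\bC^2\setminus\{0\}$, homogeneous of degree $\ell$. It extends across $0$ by Hartogs' theorem and is therefore a polynomial. Its coefficients are fixed linear combinations of its values at finitely many $U$, which gives analyticity in $x$. The other case is symmetric.
\end{proof}

\section{Instantons and their prepotentials}

\subsection{Analytic gauges and bridges}
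In this subsection we work either on $\cV\times\SL$ or with germs along $\Phi$.

Pull an instanton back to $\HM$. A gauge for the pull-back restricts at $U=1$ to a gauge on $M$. It can therefore be described by a potential $\cA$ on $M$ and a $G$-valued function $g$ on $\HM$, and its potential is
\begin{equation}\label{lift}
A=g^{-1}\cA g+g^{-1}dg .
\end{equation}
The gauge is called \emph{analytic} if $A(H_0)=A(e_{-a})=0$, that is, if
\begin{equation}\label{an}
H_0g=0,\qquad D_{-a}g=0 .
\end{equation}
We then call $g$ a \emph{bridge} for $\cA$, and also a bridge for the function
\[
A_{--}:=A(H_{--})=g^{-1}H_{--}g .
\]

A \emph{prepotential} is any holomorphic $\fg$-valued function of charge $-2$. Two prepotentials are \emph{equivalent} if they are related by
\begin{equation}\label{equiv}
A'_{--}=k^{-1}A_{--}k+k^{-1}H_{--}k
\end{equation}
for some holomorphic $G$-valued function $k$ of charge $0$.

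\begin{prop}\label{bridge}
A $G$-valued function $g$ of charge $0$ is a bridge for some instanton $\cA$ if and only if $g^{-1}H_{--}g$ is a prepotential, and then $g$ determines $\cA$. Moreover:
\begin{enumerate}
\item The bridges for the same $\cA$ are the functions $gk$, with $k$ holomorphic of charge $0$. Their prepotentials are given by \eqref{equiv}.
\item The bridges for the same $A_{--}$ are the functions $h^{-1}g$, with $h$ depending only on $x$. Their instantons are the $\cA^h$.
\end{enumerate}
In particular, two potentials \eqref{lift} in analytic gauges are identical if and only if their components $A_{--}$ are.
\end{prop}

\begin{proof}
The function $g^{-1}H_{--}g$ has charge $-2$, and $C_a=-(e_{-a}g)g^{-1}$ has charge $-1$. Since $e_{-a}$ and $H_{--}$ commute,
\begin{equation}\label{key}
e_{-a}(g^{-1}H_{--}g)=-g^{-1}(H_{--}C_a)\,g .
\end{equation}
By Lemma \ref{liou}, the right side vanishes if and only if $C_a=u_-^i\cA_{ia}(x)$ for some $\fg$-valued functions $\cA_{ia}$, which are then unique. This says that $D_{-a}g=0$ for the potential defined by $\cA(e_{ia})=\cA_{ia}$. For sections $X,Y$ of the involutive distribution $\cD_-$ we then have
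\[
F(X,Y)g=[D_X,D_Y]g-D_{[X,Y]}g=0,
\]
so $\cA$ is an instanton.

Claim (1) follows from $D_{-a}(gk)=g\,e_{-a}k$. For (2), write any $G$-valued function of charge $0$ as $h^{-1}g$. It gives the same $A_{--}$ if and only if $H_{--}h=0$, which by Lemma \ref{liou} means that $h=h(x)$. Finally, the pairs $(\cA,g)$ and $(\cA^h,h^{-1}g)$ have the same potential \eqref{lift}.
\end{proof}

\subsection{The canonical bridge of an instanton}
Let $S\subset M^\bC\times\SL$ be the union of the local leaves of $\cD_+$ through the points of $\Phi$. The distributions $\cD_+$ and $\cD_-$ are involutive and complementary in $TM^\bC$. Near any point of $\Phi$, the holomorphic Frobenius theorem therefore gives first integrals $z=(z^a)$ of $\cD_-$ and $w=(w^a)$ of $\cD_+$ such that $(z,w,U)$ are coordinates. Subtracting from $z$ and $w$ their values at $(x_o,U)$, we get
\[
\Phi=\{z=w=0\},\qquad S=\{w=0\},\qquad \cD_+=\langle\p_{z^a}\rangle,\qquad \cD_-=\langle\p_{w^a}\rangle .
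\]

\begin{theo}\label{direct}
For every germ $\cA$ of an instanton at $x_o$ there is exactly one $G$-valued germ $g=g_\cA$ along $\Phi$ with
\begin{equation}\label{can}
g|_\Phi=1,\qquad (D_{+a}g)|_S=0,\qquad D_{-a}g=0 .
\end{equation}
It is a bridge for $\cA$. Thus every instanton has an analytic gauge on a neighbourhood of $\Phi$.
\end{theo}

\begin{proof}
In the coordinates above, \eqref{can} forces $g(z,w,U)$ to be the parallel transport along the two segments
\[
(0,0,U)\longrightarrow(z,0,U)\longrightarrow(z,w,U).
\]
Conversely, this transport depends holomorphically on $(z,w,U)$. It satisfies \eqref{can} because, by \eqref{inst}, $D$ is flat on the leaves of $\cD_+$ and of $\cD_-$. By uniqueness the local solutions agree, so they define a germ along $\Phi$. The conditions \eqref{can} are invariant under $(u_+,u_-)\mapsto(\lambda u_+,\lambda^{-1}u_-)$. Hence so is $g$, which gives $H_0g=0$.
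\end{proof}

\subsection{Normalised prepotentials}
This subsection selects a representative in each class; the basic bijection does not depend on it. We call a germ of a prepotential \emph{normalised} if
\begin{equation}\label{norm}
(H_{++}A_{--})|_S=0 .
\end{equation}
Such a germ vanishes on $\Phi$, by Lemma \ref{liou} applied to $A_{--}|_\Phi$. In flat space, where $x^{ia}=u_+^iz^a+u_-^iw^a$, the condition says that $A_{--}$ is a function of $z$ and $u_+$ alone.

\begin{lem}\label{normal}
The prepotential of $g_\cA$ is normalised. If two normalised prepotentials are related by \eqref{equiv}, then $k$ is constant.
\end{lem}

\begin{proof}
Put $g=g_\cA$ and $A_{++}=g^{-1}H_{++}g$. The leaf of $\cD_{u_+}$ through $x_o$, and parallel transport within it, do not depend on $u_-$. So $H_{++}$ is tangent to $S$ and $A_{++}|_S=0$. Applying $H_{++}$ to $D_{-a}g=0$ gives $g\,e_{-a}A_{++}=-D_{+a}g$, which also vanishes on $S$. As $\cD_-$ is complementary to $TS$, all first derivatives of $A_{++}$ vanish on $S$. Now \eqref{norm} follows from
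\[
H_{++}A_{--}-H_{--}A_{++}+[A_{++},A_{--}]=g^{-1}H_0g=0 .
\]

For the second claim, both prepotentials vanish on $\Phi$, so $k|_\Phi$ is constant by \eqref{equiv} and Lemma \ref{liou}. After conjugating $A'_{--}$ by this constant, we may assume $k|_\Phi=1$. If $k\ne1$, let $k_m(x,U)$ be the first non-zero homogeneous term, of degree $m\ge1$, in the Taylor series of $k-1$ in $x$. Then
\begin{equation}\label{low}
A'_{--}-A_{--}=H_{--}k_m+O(|x|^{m+1}).
\end{equation}
The lowest order term of $e_{-a}k=0$ shows that $k_m(\cdot,U)$ is invariant under translations by $\cD_{u_-}|_{x_o}$.

Fix $\xi\in\bC^{2n}$, and put $v_\pm=\xi^ae_{\pm a}|_{x_o}$ and $f(U)=k_m(v_+,U)$. Then $f$ has charge $m$. Using $H_{--}v_+=v_-$, $H_{++}v_+=0$ and the translation invariance, we find
\[
H_{++}H_{--}f=(H_{++}H_{--}k_m)(v_+,U)=0 .
\]
The last equality follows from \eqref{norm} and \eqref{low}, because $v_+$ is tangent to $S$. By \eqref{parts}, $H_{--}f$ vanishes on $\SU$, hence on $\SL$. Since $m>0$, Lemma \ref{liou} gives $f=0$. Thus $k_m(\cdot,U)$ vanishes on $\cD_{u_+}|_{x_o}$ and is invariant under a complementary subspace. So $k_m=0$, a contradiction.
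\end{proof}

\section{Existence, uniqueness and classification}

\subsection{The instanton of a prepotential}\label{exist}
We call a prepotential \emph{regular at $x$} if the equation $H_{--}k=kA_{--}(x,\cdot)$ has a holomorphic solution $k\colon\SL\to G$ of charge $0$. This condition involves only one fibre and is invariant under equivalence. It is clearly necessary for the existence of a bridge. It holds if $A_{--}(x,\cdot)=0$, so normalised prepotentials are regular at $x_o$.

\begin{theo}\label{inverse}
\mbox{}
\begin{enumerate}
\item Every germ along $\Phi$ of a prepotential regular at $x_o$ has a bridge.
\item Let $A_{--}$ be a prepotential on $\cV\times\SL$, where $\cV\subset M$ is any open set. The set $\cV'$ of its regular points is open, and $A_{--}$ has a bridge on $\cV'\times\SL$.
\end{enumerate}
In both cases $A_{--}$ is the prepotential of an instanton in an analytic gauge, and it determines the potential in that gauge uniquely.
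\end{theo}

\begin{proof}
(1) Let $k$ be a solution on $\Phi$, extended so as to be independent of $x$. It is holomorphic. Passing to the equivalent prepotential $kA_{--}k^{-1}-(H_{--}k)k^{-1}$, we may assume that $A_{--}|_\Phi=0$.

Put $\zeta=u^1_-/u^2_-\in\bC P^1$ and cover $\SL$ by $\Omega_0=\{\zeta\ne\infty\}$ and $\Omega_\infty=\{\zeta\ne0\}$. On $\Omega_j$ we have coordinates $(\zeta,t,\lambda)$, with $t\in\bC$ and $\lambda\in\bC^*$, given by
\[
U=\sigma_j\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\sigma_0=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},\quad
\sigma_\infty=\begin{pmatrix}0&1\\-1&\zeta^{-1}\end{pmatrix}.
\]
In these coordinates $H_0=\lambda\p_\lambda$ and $H_{--}=\lambda^{-2}\p_t$, and $\lambda^2A_{--}$ is independent of $\lambda$. The linear ordinary differential equation
\[
\p_tg_j=g_j\,\lambda^2A_{--},\qquad g_j|_{t=0}=1,
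\]
therefore defines near $\{x_o\}\times\Omega_j$ a $G$-valued function of charge $0$ with $H_{--}g_j=g_jA_{--}$. The quotient $\gamma=g_\infty g_0^{-1}$ is annihilated by $H_0$ and $H_{--}$. So it is a function of $x$ and $\zeta\in\bC^*$, and $\gamma(x_o,\zeta)=1$.

Let $\cB$ be the Banach space of bounded holomorphic $\fg$-valued functions on the annulus $\frac12<|\zeta|<2$. Split $f\in\cB$ as $f_0+f_\infty$, according to the non-negative and the negative powers in its Laurent series. Both projections are bounded, by Cauchy's formula. The map
\[
f\longmapsto\log(e^{f_\infty}e^{f_0})
\]
is holomorphic near $0\in\cB$, and its derivative at $0$ is the identity. Apply its local inverse to $\log\gamma(x,\cdot)\in\cB$, which depends holomorphically on $x\in M^\bC$ near $x_o$. We obtain
\begin{equation}\label{split}
\gamma=\gamma_\infty\gamma_0 ,
\end{equation}
where the $G$-valued factors are holomorphic in $x$ near $x_o$, with $\gamma_0$ holomorphic for $|\zeta|<2$ and $\gamma_\infty$ for $\frac12<|\zeta|\le\infty$. Equation \eqref{split} itself extends each $\gamma_j$ to a neighbourhood of $\{x_o\}\times\Omega_j$. Hence
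\[
g:=\gamma_0g_0=\gamma_\infty^{-1}g_\infty
\]
is defined along all of $\Phi$. It has charge $0$ and satisfies $g^{-1}H_{--}g=A_{--}$, so it is a bridge by Proposition \ref{bridge}.

(2) Take $x_o\in\cV'$ in the above. Now $g_j$ is defined on all of $\cV\times\Omega_j$. So $g$ is defined on $\cW\times\SL$, where $\cW\subset\cV$ is a neighbourhood of $x_o$ on which \eqref{split} holds. In particular $\cW\subset\cV'$. Replace $g$ by $g(x,1)^{-1}g$. By Proposition \ref{bridge}(2), the resulting bridges agree on overlaps, and so define a bridge on $\cV'\times\SL$.

The final assertion is Proposition \ref{bridge}.
\end{proof}

\subsection{The local bijection}
If $G$ is the complexification of a compact group $G^o$, let $\kappa$ denote the corresponding conjugation of $G$ and of $\fg$. For a function with values in either, put
\[
f^\tau(x,U)=\kappa f(x,\varepsilon\bar U),\qquad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
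\]
and call $f$ \emph{real} if $f^\tau=f$.

\begin{theo}\label{main}
Let $M$ be a (pseudo-)hyperk\"ahler manifold, $x_o\in M$, and $G$ a complex matrix Lie group. Taking prepotentials in analytic gauges gives bijections between
\begin{enumerate}
\item[(a)] gauge equivalence classes of germs at $x_o$ of $G$-instantons;
\item[(b)] equivalence classes of germs along $\Phi$ of prepotentials regular at $x_o$;
\item[(c)] normalised prepotentials, up to conjugation by elements of $G$.
\end{enumerate}
If $G$ is the complexification of a compact group $G^o$, the gauge equivalence classes of germs of $G^o$-instantons correspond bijectively to the real normalised prepotentials, up to conjugation by elements of $G^o$.
\end{theo}

\begin{proof}
Consider the germs of bridges modulo $g\sim h^{-1}gk$, where $h=h(x)$ and $k$ is holomorphic of charge $0$. By Proposition \ref{bridge}, this set maps injectively to (a) and to (b). The first map is onto by Theorem \ref{direct}, and the second by Theorem \ref{inverse}. Lemma \ref{normal} then identifies (b) with (c).

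For the last claim, let $N(\cA)$ be the prepotential of $g_\cA$. Uniqueness in Theorem \ref{direct} gives
\[
g_{\cA^h}=h^{-1}g_\cA\,h(x_o),\qquad g_{\kappa\cA}=(g_\cA)^\tau .
\]
For the second formula, note that complex conjugation exchanges the two eigenbundles of each complex structure and so takes $\cD_u$ to $\cD_{\varepsilon\bar u}$. Hence the antiholomorphic map $(x,U)\mapsto(\bar x,\varepsilon\bar U)$ preserves $\Phi$, $\cD_\pm$ and $S$. It also commutes with the flow of $H_{--}$ for real times. Consequently
\[
N(\cA^h)=h(x_o)^{-1}N(\cA)\,h(x_o),\qquad N(\kappa\cA)=N(\cA)^\tau .
\]
It follows from the first part that $N$ is onto the normalised prepotentials. By Proposition \ref{bridge}(2), its fibres are the orbits of the gauge transformations with $h(x_o)=1$. Parallel transport along the coordinate rays from $x_o$ shows that each such orbit contains exactly one \emph{radial} potential, that is, one vanishing along these rays; the same is true for $G^o$. Thus $N$ is a $G$-equivariant bijection from radial instanton potentials to normalised prepotentials, and it intertwines $\kappa$ and $\tau$. Take fixed points and divide by $G^o$.
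\end{proof}

\subsection{Necessity of the two amendments}
Let $M=\bH$ be the space of matrices
\[
x=(x^{ia})=\begin{pmatrix}p&-\bar q\\ q&\bar p\end{pmatrix},\qquad p,q\in\bC,
\]
with the $J_\alpha$ acting by left multiplication and $e_{ia}=\p/\p x^{ia}$.

\begin{ex}[A prepotential with a non-regular point]\label{ex1}
Take $G=\SL$ and
\[
A_{--}=-\det(xu_+,u_-)\;U\begin{pmatrix}0&0\\1&0\end{pmatrix}U^{-1}.
\]
This function has charge $-2$. It is holomorphic on $\bH\times\SL$, because $e_{-a}(xu_+)$ is a multiple of $u_-$. At $x=1$ it satisfies $A_{--}u_+=-u_-$. If it were regular there, with solution $k$, then
\[
H_{--}(ku_+)=k(A_{--}u_++u_-)=0 .
\]
But $ku_+$ has charge $1$ and is nowhere zero, contradicting Lemma \ref{liou}. So no instanton on $\bH$ has this prepotential, contrary to \cite[Theorem 5.1]{DPS}. The proof given there joins solutions along the orbits of a Borel subgroup by appeal to simple connectivity. Joining them holomorphically requires the factorisation \eqref{split}.
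\end{ex}

\begin{ex}[An instanton with no analytic gauge on an invariant domain]\label{ex2}
Let $\varphi$ be holomorphic near $0\in\bC$. Then
\[
\cA=\varphi(p)\,dq-\overline{\varphi(p)}\,d\bar q
\]
satisfies \eqref{inst} and has structure group $\mathrm U_1\subset G=\bC^*$. Suppose that it has a bridge $g$ on $\cV\times\SL$, for some neighbourhood $\cV$ of $0$. We show that $\varphi$ must be entire. The choice $\varphi=1/(1-p)$ then contradicts the existence assertion of \cite[Theorem 4.3]{DPS}.

Write $e_\pm=e_{\pm1}=u^1_\pm\p_p+u^2_\pm\p_q$ and $A_+=\cA(e_+)+g^{-1}e_+g$. Since $G$ is abelian, \eqref{comm} and \eqref{an} give $H_{--}A_+=e_+A_{--}$ and $e_-A_+=-\varphi'$. So the holomorphic function $B=e_+e_+A_{--}$ equals $\varphi'+H_{--}(e_+A_+)$, and \eqref{parts} yields $\varphi'=\int_{\SU}B$. Now
\[
\p_p=u^2_-e_+-u^2_+e_-,\qquad e_-B=0,\qquad H_{--}^m(u_+^2)^m=m!\,(u_-^2)^m .
\]
Differentiating $m$ times and integrating by parts, we get
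\begin{equation}\label{taylor}
\varphi^{(m+1)}(0)=\frac{(-1)^m}{m!}\int_{\SU}(u_+^2)^m\,(H_{--}^me_+^mB)(0,U).
\end{equation}

For $U\in\SU$ put $U_t=(u_++tu_-,u_-)$. The functions $B(\cdot,U_t)$ are holomorphic on $\cV$ for one constant complex structure, independent of $t$. Since $e_-B=0$, the vector $e_+$ at $U_t$ acts on them as $e_+$ at $U$ does. Cauchy's estimates in $x$ thus give, for every $T>0$,
\[
|(e_+^mB)(0,U_t)|\le C_T\,m!\,r^{-m}\qquad(U\in\SU,\ |t|\le T),
\]
where $r>0$ depends only on $\cV$. Along $U_t$ we have $H_{--}=\p_t$. Cauchy's estimates in $t$ and \eqref{taylor} now give
\[
|\varphi^{(m+1)}(0)|\le C_T\,m!\,(rT)^{-m}.
\]
As $T$ is arbitrary, $\varphi$ is entire.
\end{ex}

\begin{rem}
The normalisation in \cite[Lemma 4.6]{DPS} includes the condition $H_{--}A_{--}=0$. By Lemma \ref{liou}, a germ with this property is quadratic in $u_-$, and hence is defined on an invariant domain. Theorem \ref{inverse}(2) and Example \ref{ex2} show that this cannot be achieved for every instanton. This is why we use \eqref{norm} instead.
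\end{rem}

\end{document}
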